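# Spherical tuples of arbitrary multiplicity: Schatten classes and the sharp cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavan and Yakubovich classified spherical $m$-tuples of multiplicity one, found when their cross-commutators lie in $\mathcal S_p$, and proved a cut-off at $p=m$. We obtain the classification and the $\mathcal S_p$ criterion for all strongly spherical tuples. We then find the sharp cut-off for all spherical tuples: it is $m$ when $m\ge3$, but $3/2$ when $m=2$. We also answer both questions posed in their paper.

## 1. Introduction

Let $m\ge2$, and let $T=(T_1,\dots,T_m)$ be a commuting tuple of bounded operators on a separable infinite-dimensional Hilbert space $\mathcal H$. It is *spherical* if for each $g\in U(m)$ there is a unitary $\Gamma(g)$ with
$$\Gamma(g)T_a\Gamma(g)^*=\sum_b g_{ba}T_b. \tag{1}$$
It is *strongly spherical* if $\Gamma$ can be chosen to be a strongly continuous representation. Put
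$$C_{ab}=[T_a^*,T_b],\qquad Q=\sum_aT_a^*T_a,\qquad \mathcal E=\bigcap_a\ker T_a^*.$$
We call $T$ *$p$-essentially normal* if every $C_{ab}$ lies in the Schatten class $\mathcal S_p$. We write $\sigma(T)$ and $\sigma_e(T)$ for the Taylor spectrum and the essential Taylor spectrum.

### Previous results

Suppose $T$ is spherical and $\mathcal E$ is one-dimensional and cyclic. Chavan and Yakubovich [CY] proved the following.

- $T$ is a multi-shift determined by a scalar weight sequence $(\delta_k)$, and $\sigma(T)$ is a ball (Theorems 2.1, 2.5, 3.4).
- For $1\le p<\infty$, $T$ is $p$-essentially normal if and only if $\sum_k k^{m-1}\big(k^{-p}\delta_k^{2p}+|\delta_k^2-\delta_{k-1}^2|^p\big)<\infty$ (Theorem 4.2).
- If $T$ is $m$-essentially normal, then $T$ is compact (Corollary 4.5).

The essential spectrum was known for essentially normal $T$ [GHX]. Question 3.10 of [CY] asks for it in general. Question 4.7 asks for a classification, and for spectral and Schatten results, when $\mathcal E$ is finite-dimensional and cyclic.

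The multiplicity-one classification was extended to bounded symmetric domains in [GKP]. For $\dim\mathcal E<\infty$, Ghara, Kumar, Misra and Pramanick [GKMP] obtained a kernel model under a bounded point evaluation hypothesis. They described the kernels in multiplicity-free cases, explicitly when $\mathcal E$ is irreducible of dimension $m$.

Without any symmetry, Douglas and Voiculescu [DV] proved that an extension of $C(S^{2m-1})$ which is smooth modulo $\mathcal S_{m-1}$ is trivial; see also [G]. I know of no sharp Schatten criterion or cut-off for spherical tuples of higher multiplicity.

### New results

The main theorem assumes no cyclicity, finite multiplicity or continuity.

**Theorem A.** *Let $p_2=3/2$, and $p_m=m$ for $m\ge3$. If a spherical $m$-tuple $T$ is $p_m$-essentially normal, then*

1. *$\sigma(T)\subset\sigma_e(T)\cup\{0\}$;*
2. *$T$ is a compact perturbation of a commuting normal tuple.*

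*For every $m\ge2$, both conclusions fail if $p_m$ is replaced by any larger exponent.*

The extremal pair for $m=2$ is not normal, yet satisfies $[T_1^*,T_1]+[T_2^*,T_2]=0$. This answers negatively Question 1.3(ii) of Chavan, Reza and Sequeira [CRS], which asks whether every such "sum-normal" tuple is normal.

To state the classification, let $T$ be strongly spherical. Decompose
$$\mathcal H=\bigoplus_\lambda\mathcal H_\lambda,\qquad \mathcal H_\lambda\cong V_\lambda\otimes M_\lambda .$$
Here $\lambda=(\lambda_1\ge\dots\ge\lambda_m)\in\mathbb Z^m$, $V_\lambda$ is irreducible of dimension $d_\lambda$, and $M_\lambda\subset\mathcal H_\lambda$ is the space of highest weight vectors. Put $M_\lambda=0$ for non-dominant $\lambda$.

Let $P$ be the projection onto $M=\bigoplus M_\lambda$, and let $A_i=PT_i|_M$. Then $A_iM_\lambda\subset M_{\lambda+e_i}$. For a given $\lambda$ define
$$l_i=\lambda_i-i+1,\qquad \Xi_a=\{l_1,\dots,l_a,\ l_a-1,\dots,l_m-1\},\qquad \omega_a(x)=\prod_{y\in\Xi_a\setminus\{x\}}|x-y|,$$
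$$\gamma_i(\lambda)=\omega_i(l_i),\qquad W_i=\gamma_i(\lambda)^{1/2}A_i\ \text{ on }M_\lambda .$$
Finally, define operators on $M_\lambda$ by
$$R_{ab}(\lambda)=[A_a^*,A_b]\quad(a\ne b),\qquad R_{aa}(\lambda)=\sum_{i\le a}\frac{W_i^*W_i}{\omega_a(l_i)}-\sum_{i\ge a}\frac{W_iW_i^*}{\omega_a(l_i-1)}.$$

**Theorem B.**

1. *Up to unitary equivalence, the pairs $(T,\Gamma)$ correspond bijectively to families of Hilbert spaces $M_\lambda$ and operators $W_i:M_\lambda\to M_{\lambda+e_i}$ satisfying*
$$W_iW_j=W_jW_i,\qquad \sup_{i,\lambda}\ \|W_i|_{M_\lambda}\|^2/\gamma_i(\lambda)<\infty .$$
2. *For $0<p<\infty$, $T$ is $p$-essentially normal if and only if $\sum_\lambda d_\lambda\sum_{a,b}\|R_{ab}(\lambda)\|_p^p<\infty$.*

**Theorem C.** *Let $T$ be spherical, with $\mathcal E$ finite-dimensional and cyclic.*

1. *$T$ is strongly spherical. Such tuples are exactly those for which the algebraic sum of the $M_\lambda$ is a finitely generated $\mathbb C[W_1,\dots,W_m]$-module.*
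2. *For $0<p<\infty$, $T$ is $p$-essentially normal if and only if*
$$\sum_{\lambda:\ \lambda_1\ge1}\lambda_1^{m-1}\Big(\beta_\lambda^p+\sum_{i=1}^m\big\|[A_1^*,A_i]|_{M_\lambda}\big\|^p\Big)<\infty,$$
*where $\beta_\lambda=\lambda_1^{-1}\|A_1|_{M_\lambda}\|^2+\sum_{i\ge2}\|A_i|_{M_\lambda}\|^2$.*
3. *If $T$ is $m$-essentially normal, then $T$ is compact.*
4. *$\sigma_e(T)=\{z:|z|\in\sigma_e(A_1)\}$, and $\sigma(T)$ is the smallest closed ball containing this set.*

This answers Question 4.7 of [CY]. When $\dim\mathcal E=1$, we have $A_i=0$ for $i\ge2$, and $A_1$ is the shift with weights $\delta_k\sqrt{(k+1)/(k+m)}$. Parts 2 and 3 then recover the results of [CY]. The essential spectrum of an injective unilateral weighted shift equals its approximate point spectrum, a closed annulus [LN, Example 3.7.7]. So part 4 answers Question 3.10: the essential spectrum of every spherical multi-shift is a closed, possibly degenerate, shell. In particular it is connected.

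### Conventions

Let $\Lambda$ be the exterior algebra of $(\mathbb C^m)^*$, with creation operators $\psi_a$. The Koszul differential on $\mathcal H\otimes\Lambda$ is $d_z=\sum(T_a-z_a)\psi_a$, and its cohomology is $H^j(T-z)$. We use these standard facts (see [Cu]):

- $T-z$ is Fredholm exactly when $d_z+d_z^*$ is. In that case $\dim H^j(T^*-\bar z)=\dim H^{m-j}(T-z)$.
- If $T$ is essentially normal, $\sigma_e(T)$ is the joint spectrum of its image in the Calkin algebra.

The operator $\Theta=(\sum C_{ab}^*C_{ab})^{1/2}$ commutes with every unitary satisfying (1). In the strongly spherical case, the numbers $\theta_\lambda=\|\Theta|_{\mathcal H_\lambda}\|$ therefore satisfy
$$\sum_\lambda d_\lambda\theta_\lambda^p\le\|\Theta\|_p^p. \tag{2}$$

## 2. Automatic continuity

**Lemma 1.** *Let $T$ be spherical.*

(i) *Suppose a finite-dimensional subspace $F$ is cyclic for the unital $C^*$-algebra of $T$, and each $g$ is implemented by a unitary preserving $F$. Then $T$ is strongly spherical.*

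(ii) *If $T$ is essentially normal, it is the direct sum of a normal spherical tuple and a strongly spherical tuple.*

*Proof.* (i) Let $\mathcal G$ be the group of pairs $(g,U)$, where $U$ implements $g$ and $UF=F$. By cyclicity, $(g,U|_F)$ determines $U$. Moreover, if $(g_n,U_n|_F)$ converges, then $U_n$ and $U_n^*$ converge strongly. So $\mathcal G$ is a closed subgroup of $U(m)\times U(F)$, and it acts strongly continuously.

The surjection of compact Lie groups $\mathcal G\to U(m)$ splits on Lie algebras. This gives a representation $U(g,t)$ of $SU(m)\times\mathbb R$ implementing $e^{it}g$. The kernel of $(g,t)\mapsto e^{it}g$ is generated by $(e^{-2\pi i/m}I,2\pi/m)$. The image $U_0$ of this generator commutes with $T$ and with all $U(g,t)$. Write $U_0=e^{2\pi iL/m}$, where $L$ is a bounded self-adjoint Borel function of $U_0$. Then $U(g,t)e^{-itL}$ descends to $U(m)$.

(ii) Let $F_1,F_2,\dots$ be the eigenspaces for the nonzero eigenvalues of the compact operator $\Theta$. Let $\mathcal R_n$ be the smallest reducing subspace containing $F_1,\dots,F_n$. All these spaces are preserved by every implementing unitary. Apply (i) to $\mathcal R_n\ominus\mathcal R_{n-1}$ and the projection of $F_n$ onto it. On the orthogonal complement of $\bigcup\mathcal R_n$ we have $\Theta=0$. ∎

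## 3. Proof of Theorem B

The method is Wigner–Eckart reduction. On the algebraic side, descriptions of equivariant polynomial modules by Pieri maps are well known; see [SS].

Call a tuple *covariant* if it satisfies (1) for a representation $\Gamma$; it need not commute. On $U(m)$-finite vectors, the generators $E_{ab}$ of $\Gamma$ satisfy $E_{ab}^*=E_{ba}$ and $[E_{ab},T_c]=\delta_{bc}T_a$.

**Lemma 2.** *Let finitely many bounded operators $Y_\alpha$ transform under conjugation by $\Gamma$ according to a unitary representation $\rho$. There is a constant $c_\rho$ such that, for all $\lambda$ and $v\in M_\lambda$,*
$$\sum\|PY_\alpha v\|^2\le\sum\|Y_\alpha v\|^2\le c_\rho\sum\|PY_\alpha v\|^2 .$$
*Consequently all $Y_\alpha$ vanish if all $PY_\alpha P$ do. All $Y_\alpha$ lie in $\mathcal S_p$ if and only if $\sum_{\lambda,\alpha}d_\lambda\|PY_\alpha|_{M_\lambda}\|_p^p<\infty$.*

*Proof.* The Casimir operator is
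$$\Omega=\sum_{a,b}E_{ab}E_{ba}=\sum_aE_{aa}(E_{aa}+m+1-2a)+2\sum_{a<b}E_{ba}E_{ab}.$$
Hence the last term has nonnegative integer eigenvalues. Its kernel consists of the highest weight vectors, so
$$\|(1-P)u\|^2\le2\sum_{a<b}\|E_{ab}u\|^2 .$$
After a unitary change of basis, each $Y_\alpha$ has a weight. For $a<b$, the vector $E_{ab}Y_\alpha v=[E_{ab},Y_\alpha]v$ is a fixed linear combination of vectors $Y_\beta v$ with $Y_\beta$ of higher weight. Descending induction on the weight proves the inequality.

The operator $\sum Y_\alpha^*Y_\alpha$ commutes with $\Gamma$. It is therefore the direct sum of its restrictions to the $M_\lambda$, each repeated $d_\lambda$ times. The remaining assertions follow from the min–max principle. ∎

**Covariant tuples.** By Pieri's rule and Schur's lemma, the map $e_a\otimes u\mapsto T_au$ has the form $\sum_i\Pi_i\otimes B_i$ on $\mathbb C^m\otimes V_\lambda\otimes M_\lambda$. Here $i$ runs over the indices with $\lambda+e_i$ dominant, $\Pi_i:\mathbb C^m\otimes V_\lambda\to V_{\lambda+e_i}$ is an equivariant coisometry, and $B_i:M_\lambda\to M_{\lambda+e_i}$. Bounded covariant tuples correspond exactly to uniformly bounded families $B_i$.

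Let $v_\lambda\in V_\lambda$ be a unit highest weight vector, and put $c_{ai}=\|\Pi_i(e_a\otimes v_\lambda)\|^2$. Comparing weights gives $c_{ai}=0$ for $a<i$.

For $a\ge i$, let $V'$ be the $U(a)$-module generated by $v_\lambda$. The $U(a)$-highest vectors of $\mathbb C^a\otimes V'$ are also $U(m)$-highest. Thus $\Pi_i^*\Pi_i$ restricts on this space to the projection onto its $i$-th Pieri component $V''$. The partial trace of that projection over $\mathbb C^a$ is the scalar $\dim V''/\dim V'$. Weyl's dimension formula gives
$$\sum_{b\le a}c_{bi}=\prod_{b\le a,\ b\ne i}\frac{l_i-l_b+1}{l_i-l_b}.$$
Taking $a=i$ gives $2^{1-m}\le c_{ii}\le1$. Taking differences in $a$ gives $c_{ai}/c_{ii}=\gamma_i(\lambda)/\omega_a(l_i)$.

With a suitable phase for $\Pi_i$, we have $A_i=c_{ii}^{1/2}B_i$. So the $A_i$ are arbitrary uniformly bounded parameters. For $v\in M_\lambda$,
$$\|T_av\|^2=\sum_{i\le a}\frac{\|W_iv\|^2}{\omega_a(l_i)},\qquad \|T_a^*v\|^2=\sum_{i\ge a}\frac{\|W_i^*v\|^2}{\omega_a(l_i-1)}. \tag{3}$$
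The first identity has just been proved. The second is the first applied to $(T_m^*,\dots,T_1^*)$. That tuple is covariant for $g\mapsto\Gamma(J\bar gJ)$, where $J$ reverses the coordinates, and it has the same highest weight vectors.

**Commutativity.** Let $a<b$ and $v\in M_\lambda$. Write $T_bv=\sum u_i$ with $u_i\in\mathcal H_{\lambda+e_i}$. Only $u_a$ and $u_b=A_bv$ contribute to $PT_aT_bv$. Likewise $PT_bT_av=A_bA_av$, because $T_av$ has no component of type $\lambda+e_b$.

We have $[\Omega,T_b]=2\sum_cT_cE_{bc}+mT_b$, and the eigenvalue of $\Omega$ increases by $2l_i+m$ from $\lambda$ to $\lambda+e_i$. Hence
$$\sum_il_iu_i=\lambda_bT_bv+\sum_{c<b}T_cE_{bc}v .$$
Apply $PT_a$ and move $E_{bc}$ to the left, using $PE_{bc}=0$ for $c<b$. The right side becomes $l_bPT_aT_bv-PT_bT_av$. With $s=l_a-l_b$, this gives $sPT_au_a=-A_bA_av$. Therefore
$$P[T_a,T_b]v=A_aA_bv-\frac{s+1}{s}A_bA_av .$$
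If $\lambda+e_a$ and $\lambda+e_b$ are both dominant, then
$$\frac{\gamma_a(\lambda+e_b)}{\gamma_a(\lambda)}=\frac s{s+1},\qquad \frac{\gamma_b(\lambda+e_a)}{\gamma_b(\lambda)}=\frac{s+1}s .$$
So $P[T_a,T_b]v=0$ exactly when $W_aW_bv=W_bW_av$. If either weight is non-dominant, the corresponding product is zero and the equivalence is immediate. Lemma 2 now proves part 1.

**Cross-commutators.** By (3), $PC_{aa}|_{M_\lambda}=R_{aa}(\lambda)$. Let $a\ne b$, $v\in M_\lambda$ and $v'\in M_{\lambda+e_b-e_a}$. The only possible type common to $T_bv$ and $T_av'$ is $\lambda+e_b$. Their components of this type are $A_bv$ and $A_av'$. In the same way, $\langle T_a^*v,T_b^*v'\rangle=\langle A_a^*v,A_b^*v'\rangle$. Thus $PC_{ab}|_{M_\lambda}=R_{ab}(\lambda)$, and Lemma 2 proves part 2. ∎

## 4. A vanishing theorem

**Lemma 3.** *Let $T$ be spherical and $0\ne z_0\notin\sigma_e(T)$. Near $z_0$, the Koszul complex is holomorphically isomorphic to the sum of a constant split exact complex and a finite-dimensional complex with zero differential. In particular, $\dim H^j(T-z)$ is constant near $z_0$.*

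*Proof.* Take the Hodge decomposition at $z_0$. The blocks of $d_z$ from $(\ker d_{z_0})^\perp$ to $\operatorname{ran}d_{z_0}$ remain invertible nearby. Gaussian elimination splits them off and leaves a holomorphic complex on the spaces $H^j(T-z_0)$. By symmetry, its cohomology has the same dimension at all nearby points with $|z|=|z_0|$. Its differential therefore vanishes on a real hypersurface, and hence identically. ∎

**Proposition 4.** *Let $T$ be strongly spherical and $m$-essentially normal, and let $0\ne z_0\notin\sigma_e(T)$. Then $H^j(T-z_0)=0$ for all $j\ge2$.*

*Proof.* Suppose not, and let $j\ge2$ be the largest degree with nonzero cohomology. Put $r=|z_0|$ and $\Sigma=\{|z|=r\}$. Then $\Sigma\cap\sigma_e(T)=\emptyset$. We construct harmonic vectors in an auxiliary complex, and then exclude them by an estimate of Bochner–Kodaira type.

**Step 1: a holomorphic family of dual cycles.** Let $K_i$ be the dual space of $\mathcal H\otimes\Lambda^i$. Let $\mathscr K_i$ be the sheaf of holomorphic $K_i$-valued germs on $\mathbb C^m$, restricted to $\Sigma$. The transpose of $d_z$ makes these sheaves a complex, with cycles $\mathscr Z_i$ and boundaries $\mathscr B_i$.

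By Lemma 3, $\mathscr Z_i=\mathscr B_i$ for $i>j$. Also, $\mathscr Z_j/\mathscr B_j$ is the sheaf of sections of a nonzero holomorphic vector bundle $\mathscr V$ near $\Sigma$, whose fibres are dual to $H^j(T-z)$.

We first show that $\mathscr V$ has a nonzero section over $\Sigma$. The centre of $U(m)$ acts continuously on $\mathscr V$ by holomorphic bundle maps covering rotations. Each circle orbit in $\Sigma$ has an invariant Stein neighbourhood on which some coordinate $z_a$ has no zeros. Cartan's Theorem A gives sections there that span a given fibre. Taking their Fourier components and multiplying by powers of $z_a$ gives an invariant frame near the orbit.

The transition matrices between these frames are holomorphic and circle-invariant, so they descend to $\mathbb P^{m-1}$. Thus, along $\Sigma$, $\mathscr V$ is the pull-back of a holomorphic bundle on $\mathbb P^{m-1}$. By Serre's theorem, a twist of that bundle by some $\mathcal O(k)$ has a nonzero section. The pull-back of $\mathcal O(k)$ is trivial, which gives the desired section.

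Next we lift this section. A spherical shell has $H^q(\,\cdot\,,\mathcal O)=0$ for $1\le q\le m-2$ (a classical fact; see [AG]). The same holds with values in a Hilbert space, by tensoring the nuclear Dolbeault complex. Passing to the limit over shells gives $H^q(\Sigma,\mathscr K_i)=0$ in this range. For $i\ge j$ we have exact sequences
$$0\to\mathscr B_{i+1}\to\mathscr K_{i+1}\to\mathscr B_i\to0 .$$
Since $m-j\le m-2$, they give
$$H^1(\Sigma,\mathscr B_j)\hookrightarrow\dots\hookrightarrow H^{m-j+1}(\Sigma,\mathscr B_m)=0 .$$
So our section lifts to a section $\varphi$ of $\mathscr Z_j$.

By Hartogs' theorem, $\varphi$ extends holomorphically to a neighbourhood of $\{|z|\le r\}$, and $\varphi(z)\circ d_z=0$ there. Its class is nonzero at some point $z'$ near $\Sigma$ with $|z'|<r$. Hence there is $v\in\mathcal H\otimes\Lambda^j$ with
$$d_{z'}v=0,\qquad\varphi(z')(v)\ne0 .$$

**Step 2: the auxiliary complex.** Let $\mathcal F=\bigoplus\mathcal F_n$ be the symmetric Fock space over $(\mathbb C^m)^*$, with annihilation operators $b_a$ and orthonormal monomial basis $f_\alpha$. Define $B_a=n^{-1/2}b_a$ on $\mathcal F_n$ for $n\ge1$, and $B_a=0$ on $\mathcal F_0$.

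The tuple $B$ is the adjoint of the Drury–Arveson shift. It is commuting and essentially normal, and its essential spectrum is the unit sphere [Ar]. For $|\zeta|<1$, the vectors
$$\kappa_\zeta=\sum_\alpha(|\alpha|!/\alpha!)^{1/2}\zeta^\alpha f_\alpha$$
satisfy $B_a\kappa_\zeta=\zeta_a\kappa_\zeta$ and span a dense subspace.

On $\mathcal H\otimes\mathcal F\otimes\Lambda$ consider the $U(m)$-invariant differential
$$D=\sum_a(T_a-rB_a)\psi_a .$$
Write $\varphi(r\zeta)=\sum\varphi_\alpha\zeta^\alpha$. This function is holomorphic beyond the closed unit ball, so $\sum(\alpha!/|\alpha|!)\|\varphi_\alpha\|^2<\infty$. There is therefore a bounded functional $\Phi$ in degree $j$ with $\Phi(y\otimes\kappa_\zeta)=\varphi(r\zeta)(y)$.

The functional $\Phi$ annihilates the range of $D$, but not the cocycle $v\otimes\kappa_{z'/r}$. So some isotypic component $u$ of this cocycle has $Du=0$ and $\Phi(u)\ne0$. Let $\pi$ be its type. From now on we work in the $\pi$-isotypic subcomplex.

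Write $w_n$ for the component of a vector $w$ in $\mathcal H\otimes\mathcal F_n\otimes\Lambda$. If $V_\lambda\otimes\mathcal F_n\otimes\Lambda$ contains $\pi$, then $\lambda-ne_1$ is a weight of $\pi\otimes\Lambda^*$. Thus $w_n$ involves only those $\mathcal H_\lambda$ for which $\lambda-ne_1$ lies in a fixed finite set. These weights have $d_\lambda\asymp n^{m-1}$. Let $\varepsilon_n$ be the maximum of $\theta_\lambda$ over them. By (2),
$$\sum_nn^{m-1}\varepsilon_n^m<\infty. \tag{4}$$

Put $\tau=\sum T_a\psi_a$, $\delta=\sum b_a\psi_a$, $L=\sum T_ab_a^*$ and $\rho_n=r/\sqrt{n+1}$. Then $(Dw)_n=\tau w_n-\rho_n\delta w_{n+1}$. On $\mathcal H\otimes\mathcal F_n\otimes\Lambda^j$, the canonical commutation and anticommutation relations give
$$\delta\delta^*+\delta^*\delta=n+j,\qquad \tau\delta^*+\delta^*\tau=L,\qquad \tau\tau^*+\tau^*\tau=Q-\sum_{a,c}C_{ac}\psi_c\psi_a^*. \tag{5}$$

If $u_n$ is the lowest nonzero component of $u$, then $\delta u_n=0$. Adding $D\delta^*u_n/(\rho_n(n+j))$ removes that component and does not change $\Phi(u)$. So, for any $N$, we can move $u$ into the levels $n\ge N$.

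Now project it orthogonally to all $Dy$, where $y$ has degree $j-1$ and is supported in levels $n\ge N+1$. The result is nonzero, since $\Phi$ does not vanish on it. Normalizing gives a unit vector $w=\sum_{n\ge N}w_n$ with
$$\delta w_N=0,\qquad \tau w_n=\rho_n\delta w_{n+1},\qquad \tau^*w_{n+1}=\rho_n\delta^*w_n\qquad(n\ge N). \tag{6}$$

**Step 3: exponential decay.** There is $\eta>0$ such that
$$\|Dy\|^2+\|D^*y\|^2\ge\eta\|y\|^2 \tag{7}$$
for every $y$ of type $\pi$ supported in sufficiently high levels.

Suppose otherwise. Choose unit vectors in higher and higher levels for which the left side tends to zero. A weak* cluster point of their vector states vanishes on the ideals generated by the compact operators on $\mathcal H$ and on $\mathcal F$. In its GNS representation, $T$ and $B$ become mutually commuting normal tuples, with spectra in $\sigma_e(T)$ and in the unit sphere. There
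$$D^*D+DD^*=\sum_a|T_a-rB_a|^2\ge\operatorname{dist}(\sigma_e(T),\Sigma)^2>0,$$
a contradiction.

Take $N$ large and apply (7) to $y=\sum_{n>s}w_n$, where $s\ge N$. By (6), $Dy=-\tau w_s$ and $D^*y=\rho_s\delta^*w_s$. Hence $\sum_{n>s}\|w_n\|^2\le c\|w_s\|^2$. Here and below, constants do not depend on $N$. It follows that, for a fixed $\vartheta<1$,
$$\|w_N\|^2\ge1-\vartheta,\qquad\|w_{N+t}\|^2\le\vartheta^t\quad(t\ge0). \tag{8}$$

**Step 4: the curvature estimate.** By (6),
$$0=\sum_{n\ge N}\Big(\|\tau w_n-\rho_n\delta w_{n+1}\|^2+\|\tau^*w_{n+1}-\rho_n\delta^*w_n\|^2\Big).$$
Expand the squares, and write $q_n=\langle Qw_n,w_n\rangle$.

By (5), the terms containing only $\tau$ sum to at least
$$\sum_{n>N}\big(q_n-c\,\varepsilon_n\|w_n\|^2\big).$$
Since $\delta w_N=0$ and $\rho_n$ decreases, the terms containing only $\delta$ sum to at least
$$\sum_{n\ge N}\rho_n^2(n+j)\|w_n\|^2 .$$
The mixed terms sum to $-2\operatorname{Re}\sum_{n\ge N}\rho_n\langle w_n,L^*w_{n+1}\rangle$. To bound them, note that
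$$\|L^*w_n\|^2=\sum_{a,c}\langle T_cb_aw_n,T_ab_cw_n\rangle-\sum_{a,c}\langle C_{ac}b_aw_n,b_cw_n\rangle\le n\big(q_n+m\varepsilon_n\|w_n\|^2\big).$$
The inequality uses Cauchy–Schwarz and $\sum b_a^*b_a=n$. Therefore
$$2\rho_n|\langle w_n,L^*w_{n+1}\rangle|\le r^2\|w_n\|^2+q_{n+1}+m\varepsilon_{n+1}\|w_{n+1}\|^2 .$$
When we add the three estimates, the $q_n$ cancel. What remains is
$$r^2(j-1)\sum_{n\ge N}\frac{\|w_n\|^2}{n+1}\le c\sum_{n\ge N}\varepsilon_n\|w_n\|^2 .$$

Since $j\ge2$, (8) gives $N^{-1}\le c\sum_{t\ge0}\vartheta^t\varepsilon_{N+t}$ for all large $N$. Raise this to the power $m$, apply Hölder's inequality, and multiply by $N^{m-1}$:
$$\frac1N\le c\sum_{t\ge0}\vartheta^t(N+t)^{m-1}\varepsilon_{N+t}^m .$$
By (4), the right side is summable in $N$. This is a contradiction. ∎

## 5. Pairs

For a pair $Z$, let $d=\sum Z_a\psi_a$ and
$$\mathcal D(Z)=d+d^*:\ \mathcal H\otimes\Lambda^1\to\mathcal H\otimes(\Lambda^0\oplus\Lambda^2).$$
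If $Z$ is commuting and normal modulo compact operators, $\mathcal D(Z)$ is Fredholm exactly when $\sum Z_a^*Z_a$ is. For a commuting Fredholm pair, its index is $\dim H^1-\dim H^0-\dim H^2$.

**Proposition 5.** *Let $T$ be a strongly spherical, $3/2$-essentially normal pair, and let $0\ne z\notin\sigma_e(T)$. Then $\operatorname{ind}\mathcal D(T-z)=0$.*

*Proof.* **Step 1: normalization.** By symmetry, $|z|^2\notin\sigma_e(Q)$. After moving $z$ slightly, we may assume $|z|^2\notin\sigma(Q)$. Let $\Pi$ be the spectral projection of $Q$ for $(|z|^2,\infty)$. By the holomorphic functional calculus, $\Pi$ and $Q^{-1/2}\Pi$ commute with $T$ modulo $\mathcal S_{3/2}$.

The pair $Z_a=\Pi T_aQ^{-1/2}$ on $\Pi\mathcal H$ is thus covariant, and
$$[Z_1,Z_2],\quad[Z_a^*,Z_b],\quad\sum Z_a^*Z_a-1\quad\text{lie in }\mathcal S_{3/2}.$$
Let $T^+$ and $T^-$ be the compressions of $T$ to $\Pi\mathcal H$ and its complement. The Fredholm homotopies $(T^+-tz)\oplus(tT^--z)$ and $\Pi TQ^{-t/2}$, for $0\le t\le1$, show that $\operatorname{ind}\mathcal D(T-z)=\operatorname{ind}\mathcal D(Z)$.

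Replace $\mathcal H$ by $\Pi\mathcal H$, which we may assume is infinite-dimensional. Redefine
$$\Theta^2=\sum|[Z_a^*,Z_b]|^2+\Big|\sum Z_a^*Z_a-1\Big|^2 .$$
Then $\sum d_\lambda\theta_\lambda^{3/2}<\infty$, as in (2).

**Step 2: an index formula.** Let $\mathcal H^{(s)}$ be the sum of the $\mathcal H_\lambda$ with $d_\lambda=s$. These are the $SU(2)$-isotypic components. Let $\mathcal M_s=M\cap\mathcal H^{(s)}$, with projection $P_s$, and put $P_0=0$.

For large $h$, the kernel and cokernel of $\mathcal D(Z)$ contain only $SU(2)$-types of dimension at most $h$. Let $\mathfrak B$ be the $C^*$-algebra on $\bigoplus_{s\le h+1}\mathcal H^{(s)}$ generated by the compact operators, $\Gamma(SU(2))$, and the compressions of $Z_1,Z_2$. Restrict $\mathcal D(Z)$ to the types of dimension at most $h$. Its polar decomposition and the Clebsch–Gordan rule give, in $K_0(\mathfrak B)$,
$$\operatorname{ind}\mathcal D(Z)\,[e]=\sum_{s=1}^hs\big([P_{s-1}]+[P_{s+1}]-2[P_s]\big)=h[P_{h+1}]-(h+1)[P_h], \tag{9}$$
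where $e$ is a rank-one projection.

We claim that $[e]$ has infinite order. Represent the Calkin algebra faithfully, and take the closed span of the ranges of the images of the isotypic projections. On that space, $Z$ and $\Gamma$ give a covariant representation of $C(S^3)$ and $SU(2)$, with the group acting strongly continuously.

Since $SU(2)$ acts simply transitively on $S^3$, Mackey's imprimitivity theorem makes this representation a multiple of $L^2(S^3)$. The isotypic components of $L^2(S^3)$ are finite-dimensional. Hence $\mathfrak B$ modulo the compact operators is finite-dimensional, and so has $K_1=0$. The six-term exact sequence proves the claim.

It remains to find a large $h$ for which the right side of (9) vanishes.

**Step 3: spectra close to the integers.** Both $Z_1$ and $Z_2^*$ commute with $E_{12}$. They therefore restrict to maps $X_0,Y_0:\mathcal M_s\to\mathcal M_{s+1}$, respectively.

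Let $v\in\mathcal M_s$. The component of $Z_1^*v$ in $\mathcal H^{(s-1)}$ is $X_0^*v$. Its component $u$ in $\mathcal H^{(s+1)}$ has the second highest weight, so $\|E_{12}u\|^2=s\|u\|^2$. Also $E_{12}u=-Z_2^*v$. The same reasoning applies to $Z_2v$, and we get
$$\|Z_1^*v\|^2=\|X_0^*v\|^2+\tfrac1s\|Y_0v\|^2,\qquad\|Z_2v\|^2=\|Y_0^*v\|^2+\tfrac1s\|X_0v\|^2 .$$
Let $X,Y:\mathcal M_h\to\mathcal M_{h+1}$ be $\sqrt{h+1}$ times $X_0,Y_0$. On each $M_\lambda$ in $\mathcal M_h$ or $\mathcal M_{h+1}$, respectively, it follows that
$$X^*X+Y^*Y=h+1+O(h\theta_\lambda),\qquad XX^*+YY^*=h+O(h\theta_\lambda), \tag{10}$$
with absolute constants.

For each $t\in\mathbb Z$ there is exactly one $\lambda$ with $\lambda_1+\lambda_2=t$ and $d_\lambda\in\{h,h+1\}$. Put $L_t=M_\lambda$. If $d_\lambda=h$, let $g_t=X|_{L_t}$ and $k_t=h+1$. Otherwise let $g_t=Y^*|_{L_t}$ and $k_t=h$. Then $g_t:L_t\to L_{t+1}$, and (10) reads
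$$\|g_t^*g_t+g_{t-1}g_{t-1}^*-k_t\|\le\eta_t:=c\,h\,\theta_\lambda .$$

Let $\sigma_h=\sum_{d_\lambda\in\{h,h+1\}}\theta_\lambda^{3/2}$. Since $\sum h\sigma_h<\infty$, we have $\liminf h^2\sigma_h=0$. By Hölder's inequality, any $4h$ consecutive $\eta_t$ have sum at most
$$c\,h(4h)^{1/3}\sigma_h^{2/3}=c'(h^2\sigma_h)^{2/3}.$$
Fix a large $h$ for which this is below $\epsilon=1/10$.

Take $x_t\in\sigma(g_t^*g_t)$. There is $x_{t-1}\in\sigma(g_{t-1}g_{t-1}^*)$ with $|x_t+x_{t-1}-k_t|\le\eta_t$. If $x_{t-1}\ne0$, it lies in $\sigma(g_{t-1}^*g_{t-1})$, and we repeat.

All the numbers obtained lie in $[0,h+1+\epsilon]$. Starting from an index with $k_s=h+1$, every two steps lower the value by $1$, up to the errors $\eta$. The process must therefore reach $0$ within $4h$ steps. Summing the relations with alternating signs shows that $x_t$ is within $\epsilon$ of an integer.

Consequently the spectra of $X^*X$, $XX^*$, $Y^*Y$ and $YY^*$ lie within $\epsilon$ of $\mathbb Z$.

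**Step 4: counting.** Let $\chi_n$ denote the spectral projection for $[n-\epsilon,n+\epsilon]$. Suppose two self-adjoint operators have spectra within $\epsilon$ of $\mathbb Z$ and differ by at most $\epsilon$. The Riesz integral over $|\zeta-n|=1/2$ shows that their projections $\chi_n$ differ by less than $1$, so they are equivalent.

Using this fact, (10), and polar decompositions, we obtain the following equivalences in $\mathfrak B$ for $1\le n\le h$:
$$\chi_n(XX^*)\sim\chi_n(X^*X)\sim\chi_{h+1-n}(Y^*Y)\sim\chi_{h+1-n}(YY^*)\sim\chi_{n-1}(XX^*).$$
Since $\|X\|^2,\|Y\|^2\le h+\epsilon$, all the projections with index above $h$ vanish. In particular, $\chi_0(X^*X)\sim\chi_{h+1}(Y^*Y)=0$.

With $f=\chi_0(XX^*)$, we conclude that $[P_h]=h[f]$ and $[P_{h+1}]=(h+1)[f]$. By (9), the index is zero. ∎

### The extremal pair

For $\lambda=(x,-y)$ with integers $x\ge1$ and $y\ge0$, take
$$M_\lambda=\mathbb C,\qquad W_1=\sqrt x,\qquad W_2=\sqrt y .$$
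Take $M_\lambda=0$ for all other $\lambda$. Here $h=d_\lambda=x+y+1$, $\gamma_1=h+1$ and $\gamma_2=h$. The $W_i$ commute, so Theorem B gives a bounded, commuting, strongly spherical pair $T$.

Both $A_1^*A_2$ and $A_2A_1^*$ have weight $\sqrt{(x-1)y/(h(h-1))}$. Thus $R_{12}=R_{21}=0$. Further,
$$R_{11}=\frac x{h+1}-\frac{x-1}h-\frac{y+1}{h(h+1)}=\frac1{h(h+1)},$$
$$R_{22}=\frac x{h(h+1)}+\frac yh-\frac{y+1}{h+1}=-\frac1{h(h+1)}.$$
Exactly $h-1$ of the weights have $d_\lambda=h$. By Theorem B, $T$ is $p$-essentially normal if and only if $\sum h^{2-2p}<\infty$, that is, if and only if $p>3/2$.

By (3), $Q=1-1/h$ on $\mathcal H_\lambda$. So $\sigma_e(T)$ is the unit sphere. Counting dimensions as in (9) gives
$$\operatorname{ind}\mathcal D(T)=h\cdot h-(h+1)(h-1)=1 .$$
The index is constant on the open unit ball, so that ball lies in $\sigma(T)\setminus\sigma_e(T)$. Normal Fredholm tuples have index zero, so $T$ is not a compact perturbation of a commuting normal pair.

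Finally, Lemma 2 applied to the invariant operator $C_{11}+C_{22}$ gives $C_{11}+C_{22}=0$, although $C_{11}\ne0$. This is the counterexample to the question of [CRS].

## 6. Proof of Theorem A

**Part 1.** For a normal tuple, $\sigma\setminus\sigma_e$ consists of isolated points of $\sigma$. If the tuple is spherical, only $0$ can be isolated. By Lemma 1(ii), we may therefore assume that $T$ is strongly spherical.

Let $0\ne z\notin\sigma_e(T)$. Proposition 4, applied to $T$ and to $T^*$, gives $H^j(T-z)=0$ for $j\ge2$ and for $j\le m-2$. If $m\ge3$, this covers every $j$. If $m=2$, only $H^1$ remains, and it vanishes by Proposition 5.

**Part 2.** Let $X=\sigma_e(T)$, and let $R\subset(0,\infty)$ be the set of its nonzero radii. Then $X\setminus\{0\}\cong R\times S^{2m-1}$. We have $K^1(R)=0$, and $K^0(R)=C_c(R,\mathbb Z)$ is free. So $K^0(X)$ is free and $K^1(X)\cong C_c(R,\mathbb Z)$. The universal coefficient theorem [RS] gives
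$$\operatorname{Ext}(X)=\operatorname{Hom}(K^1(X),\mathbb Z).$$

The group $C_c(R,\mathbb Z)$ is generated by the indicators of $R\cap(r,\infty)$, for $r>0$ and $r\notin R$. Such a generator is represented, up to sign, by the Koszul symbol of $\zeta-z$ with $|z|=r$. Indeed, this symbol is the Bott generator on spheres of radius greater than $r$, and it is null-homotopic on the ball inside.

The pairing of this generator with the extension defined by $T$ is $\pm\operatorname{ind}(T-z)$. This is zero by part 1. The extension is therefore trivial, and by [BDF] it lifts to a representation of $C(X)$. The images of the coordinate functions form the required normal tuple.

**Sharpness.** For $m=2$, use the pair in Section 5. For $m\ge3$, use the Drury–Arveson shift. It is $p$-essentially normal for every $p>m$, and it has index $\pm1$ throughout the open unit ball. ∎

## 7. Proof of Theorem C

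**Part 1.** Every implementing unitary preserves $\mathcal E$, so Lemma 1(i) applies. By Section 3, closed subspaces invariant under $\Gamma$ and $T$ correspond to $W$-invariant families of closed subspaces of the $M_\lambda$. Hence the highest weight vectors of $\mathcal E$ generate the module.

Conversely, suppose the module is finitely generated. Then the grading of $\mathcal H$ by $\sum\lambda_i$ is bounded below and has finite-dimensional pieces. The space $\mathcal E$ lies in the degrees of the generators, and it is cyclic by induction on the degree. This proves part 1.

We record some consequences. The dimensions $\dim M_\lambda$ are bounded by the number of generators. By dominance, $W_2,\dots,W_m$ are nilpotent on each generator. So only finitely many tails $\nu$ occur in the weights $\lambda=(k,\nu)$, and $k$ is bounded below. Also, the module is finitely generated over $\mathbb C[W_1]$. Hence $A_1:M_{(k,\nu)}\to M_{(k+1,\nu)}$ is bijective for large $k$.

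**Part 2.** As $k\to\infty$, for $a,i\ge2$,
$$d_\lambda\asymp\gamma_1\asymp k^{m-1},\qquad\gamma_i\asymp k,\qquad\omega_a(l_1)\asymp k^m,\qquad\omega_1(l_i-1)\asymp k^2 .$$
The other values of $\omega_a$ in (3), for $a\ge2$, are $\asymp k$. It follows that $R_{ab}$ for $a,b\ge2$, and $R_{11}-[A_1^*,A_1]$, have norm $O(\max_{\mu_1=k}\beta_\mu)$. The remaining $R_{ab}$ are the $[A_1^*,A_i]$ and their adjoints.

By Theorem B, it now suffices to show that $p$-essential normality implies $\sum\lambda_1^{m-1}\beta_\lambda^p<\infty$. By (3),
$$\|T_m|_{M_\lambda}\|^2\asymp\beta_\lambda,\qquad\|T_m^*|_{M_\lambda}\|=\|A_m|_{M_{\lambda-e_m}}\| .$$
Hence $\|T_m|_{M_\lambda}\|^2\le\|T_m|_{M_{\lambda-e_m}}\|^2+\theta_\lambda$. After a bounded number of iterations we reach a zero space. Therefore
$$\beta_\lambda\le c\,\varepsilon_k,\qquad\text{where }\varepsilon_k=\max_{\mu_1=k}\theta_\mu. \tag{11}$$
Together with (2), this proves part 2.

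**Part 3.** We adapt the dyadic argument of [CY]. By (2), $\sum k^{m-1}\varepsilon_k^m<\infty$. Hölder's inequality then gives $\sum_{K<k\le2K}\varepsilon_k\to0$.

Fix $\nu$, and put $\alpha_k=\|A_1|_{M_{(k,\nu)}}\|^2$. On $M$ we have $T_1=A_1$ and $\|T_1^*v\|\ge\|A_1^*v\|$. Thus $\alpha_k\ge\alpha_{k-1}-\varepsilon_k$.

Suppose $\alpha_K\ge2c_0>0$ for arbitrarily large $K$. Then $\alpha_k\ge c_0$ on $[K,2K]$ for such large $K$. By (11), $\varepsilon_k\ge c_1/k$ there, with $c_1>0$. This contradicts the convergence of $\sum k^{m-1}\varepsilon_k^m$.

So $\alpha_k\to0$. By (11), the other weights also tend to zero. Hence $T$ is compact.

**Part 4.** Order the tails by decreasing coordinate sum. Then $T$ is block triangular, and its diagonal blocks $T^\nu$ act on $\bigoplus_k\mathcal H_{(k,\nu)}$. The only nonzero weight of $T^\nu$ is the restriction $A^\nu$ of $A_1$.

Call a tuple *left Fredholm* if its column operator has closed range and finite-dimensional kernel. We claim that
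$$T^\nu-z\text{ is Fredholm}\iff T^\nu-z\text{ is left Fredholm}\iff|z|\notin\sigma_e(A^\nu). \tag{12}$$
The first condition implies the second. For the other implications, discard a finite-dimensional part and identify each $M_{(k,\nu)}$ with a fixed $\mathbb C^d$. Then $A^\nu$ is a shift with invertible matrix weights, and its essential spectrum is circularly symmetric.

Suppose $r\ge0$ lies in $\sigma_e(A^\nu)$. The kernel of $(A^\nu-r)^*$ has dimension at most $d$. So $A^\nu-r$ is not left Fredholm, and there are weakly null unit vectors $v_n$ with $(A^\nu-r)v_n\to0$. By (3), $\|T_a^\nu|_{M_{(k,\nu)}}\|^2=O(1/k)$ for $a\ge2$, so $T_a^\nu v_n\to0$. Thus $T^\nu-re_1$ is not left Fredholm. By symmetry, neither is $T^\nu-z$ for any $|z|=r$.

Now suppose $|z|\notin\sigma_e(A^\nu)$. Let $Z$ be the tuple on the same space whose first weights are identity matrices and whose other weights are zero. By (3) and Lemma 2, $Z$ is essentially normal and $\sum Z_a^*Z_a-1$ is compact. We have $T_a^\nu=Z_a\Delta$, where $\Delta$ is the block diagonal operator formed from the weights of $A^\nu$.

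Consider the $C^*$-subalgebra of the Calkin algebra generated by $Z$ and all bounded operators $\bigoplus_kI\otimes\Delta_k$ with $\Delta_k\in M_d(\mathbb C)$. The elements $Z_a^*Z_b$ are central in it. In an irreducible representation, $Z_a$ therefore becomes $\zeta_au$, where $|\zeta|=1$ and $u$ is unitary. Conjugation by $u$ shifts the sequences $(\Delta_k)$.

We thus obtain a representation of $\big(\ell^\infty(M_d(\mathbb C))/c_0\big)\rtimes\mathbb Z$. The natural map of this crossed product into the Calkin algebra of $\ell^2(\mathbb C^d)$ is injective, because it is injective on the coefficients and respects the gauge action. It sends $u\Delta$ to $A^\nu$. So, in our representation, $\sigma(u\Delta)\subset\sigma_e(A^\nu)$.

The image $\zeta\,u\Delta$ of $T^\nu$ has Taylor spectrum $\zeta\,\sigma(u\Delta)$, which misses $z$. This holds in every irreducible representation, so $T^\nu-z$ is Fredholm. This proves (12).

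If all the blocks are Fredholm, then so is $T-z$, by the long exact cohomology sequence. Conversely, suppose $T-z$ is Fredholm. Its restriction to the first block is left Fredholm, hence Fredholm by (12). The quotient is then Fredholm, and we continue by induction. This proves the formula for $\sigma_e(T)$.

Finally, the vectors annihilated by all sufficiently high powers of $T^*$ are dense. As in [CY, Lemma 3.8], the Shilov idempotent theorem shows that $\sigma(T)$ is connected. It contains $0$ and is $U(m)$-invariant, so it is a ball. If its radius is positive, Lemma 3 shows that its boundary lies in $\sigma_e(T)$. If its radius is zero, then $\sigma_e(T)=\{0\}$. ∎
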